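\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\cC{\mathcal C}
\def\eps{\varepsilon}
\def\bmu{\overline\mu}
\def\la{\langle}
\def\ra{\rangle}

\title{Anomalous boundary decay for critical long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha\in(0,1)$ and consider critical percolation on $\Z^d$ with edge weights $\|x-y\|^{-d-\alpha}$. Its two-point function is known to be comparable to the Green function of the $\alpha$-stable process, even at and below the upper critical dimension $3\alpha$. We show that this remains true in a half-space if and only if $d>3\alpha$. More precisely: (i) In every dimension, the two-point function restricted to an arbitrary subset of $\Z^d$ factorizes, with constants independent of the subset. (ii) If $d<3\alpha$, the boundary decay in a half-space is polynomial, but slower by a power than the stable rate ${\rm dist}^{\alpha/2}$. (iii) If $d=3\alpha$, the stable rate is corrected by a factor lying between two positive powers of a logarithm. The proofs use no small parameter.
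\end{abstract}

\section{Introduction and Main Results}

\subsection{Motivation}

Let $d\ge1$, $\alpha\in(0,1)$, and let $\|\cdot\|$ be a norm on $\mathbb R^d$. We study the random graph on $\Z^d$ in which each pair $x\neq y$ forms an open edge, independently, with probability
\[
p_{xy}=1-\exp\big(-\beta_c\|x-y\|^{-d-\alpha}\big).
\]
Here $\beta_c\in(0,\infty)$ is the threshold for the existence of an infinite cluster. For $U\subset\Z^d$, let $K_U(x)$ be the set of points joined to $x$ by an open path in $U$ (empty if $x\notin U$), and put $\tau_U(x,y):=\P(y\in K_U(x))$. We drop the subscript when $U=\Z^d$. We write $|x|$ for the supremum norm and $\la x\ra:=1\vee|x|$.

The upper critical dimension of this model is $3\alpha$. A prediction going back to Sak \cite{Sak} says that the two-point function does not notice this threshold. Hutchcroft \cite{H1}, building on his earlier work and on B\"aumler and Berger \cite{BB}, confirmed it: for every $d\ge1$,
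\begin{equation}\label{e:two}
\tau(x,y)\asymp\la x-y\ra^{\alpha-d}.
\end{equation}
The right side is the order of the Green function of the isotropic $\alpha$-stable process, which is also the covariance of the fractional Gaussian field. There is not even a logarithmic correction at $d=3\alpha$. Cluster volumes and three-point functions, on the other hand, do change at $d=3\alpha$; see \cite{H2,H3}.

It is natural to ask whether the agreement with the stable process survives the presence of a boundary. The stable Green function of a half-space is explicit (it follows from the formula for balls in \cite{BGR}), and it decays like the distance to the boundary raised to the power $\alpha/2$. Let $H:=\{x\in\Z^d:x_1>0\}$.

\begin{defn}
The model has \emph{Gaussian boundary decay} if, for distinct $x,y\in H$,
\[
\tau_H(x,y)\asymp\Big(1\wedge\frac{x_1}{|x-y|}\Big)^{\alpha/2}\Big(1\wedge\frac{y_1}{|x-y|}\Big)^{\alpha/2}|x-y|^{\alpha-d}.
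\]
\end{defn}

For short-range percolation, half-plane exponents are known on the triangular lattice \cite{SW}. In high dimensions, Chatterjee and Hanson \cite{CH} found the half-space exponents, and Panis and Schapira \cite{PS} obtained the full two-sided estimate of the half-space two-point function. Boundaries in interacting long-range models have been treated perturbatively in physics; see \cite{GP} for the Ising chain. We know of no earlier result on the rate of boundary decay for long-range percolation with $d\le3\alpha$. This is the range in which the answer cannot be read off from a random walk.

We prove that Gaussian boundary decay fails throughout this range, and we find the size of the failure. The case $d>3\alpha$ comes out of the same argument and is included for comparison.

\subsection{Main Results}

Let $B(x,r):=\{y\in\Z^d:|y-x|\le r\}$ and $B_r:=B(0,r)$. For $x\in U\subset\Z^d$ and $r\ge1$, define
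\[
h_U(x,r):=r^{-\alpha}\,\E|K_{U\cap B(x,r)}(x)|.
\]
The first theorem is a percolation counterpart of the uniform boundary Harnack principle of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}.

\begin{thm}\label{t:factor}
For every $U\subset\Z^d$ and all distinct $x,y\in U$, with $r=|x-y|$,
\[
\tau_U(x,y)\asymp h_U(x,r)\,h_U(y,r)\,r^{\alpha-d}.
\]
The comparison constants do not depend on $U$.
\end{thm}

In the half-space, everything is governed by the single function
\[
V(r):=1/h_H(e_1,r),\qquad r\ge1,\quad e_1:=(1,0,\dots,0).
\]

\begin{thm}\label{t:half}
For all distinct $x,y\in H$, with $r=|x-y|$,
\[
\tau_H(x,y)\asymp\Big(1\wedge\frac{V(x_1)}{V(r)}\Big)\Big(1\wedge\frac{V(y_1)}{V(r)}\Big)r^{\alpha-d}.
\]
Moreover, there is $\theta>0$ such that $V(R)/V(r)\gtrsim(R/r)^\theta$ for all $1\le r\le R$.
\end{thm}

Our main theorem compares $V(r)$ with $r^{\alpha/2}$. Set
\[
g(r):=\begin{cases}r^{3\alpha-d}&\text{if }d>3\alpha,\\ 1/\log(1+r)&\text{if }d=3\alpha,\\ 1&\text{if }d<3\alpha.\end{cases}
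\]

\begin{thm}\label{t:main}
There are $\lambda_1,\lambda_2>0$ such that, for all $1\le r\le R$,
\[
\Big(\frac Rr\Big)^{\alpha/2}\exp\Big(-\lambda_1\int_r^R\frac{g(s)}s\,ds\Big)\lesssim\frac{V(R)}{V(r)}\lesssim\Big(\frac Rr\Big)^{\alpha/2}\exp\Big(-\lambda_2\int_r^R\frac{g(s)}s\,ds\Big).
\]
\end{thm}

\begin{cor}\label{c:three}
Gaussian boundary decay holds if and only if $d>3\alpha$. For integers $r\ge2$,
\begin{align*}
r^{\alpha/2-d}(\log r)^{\lambda_2}&\lesssim\tau_H(e_1,re_1)\lesssim r^{\alpha/2-d}(\log r)^{\lambda_1}&&\text{if }d=3\alpha,\\
r^{\alpha/2-d+\lambda_2}&\lesssim\tau_H(e_1,re_1)\lesssim r^{\alpha-d-\theta}&&\text{if }d<3\alpha.
\end{align*}
\end{cor}

The same function $V$ describes the volume of the cluster of a boundary point.

\begin{cor}\label{c:volume}
Let $m(r):=g(r)^{1/2}r^{(d+\alpha)/2}$. For $r\ge1$,
\[
\P\big(|K_H(e_1)|\ge m(r)\big)\asymp\frac{\P\big(|K(0)|\ge m(r)\big)}{V(r)}.
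\]
\end{cor}

\begin{remark}
For $d=1$, the assumption $\alpha<1$ covers every case with a continuous phase transition. For $d=2$, the results with $d\le3\alpha$ concern $\alpha\in[2/3,1)$. We do not treat $\alpha\ge1$. We also do not identify the optimal $\lambda_1,\lambda_2$, or prove that $\log V(r)/\log r$ converges when $d<3\alpha$.
\end{remark}

Here is the idea behind Theorem \ref{t:main}. Sliding the half-space across $\Z^d$ determines, up to constants, the cost of having \emph{two distinct} clusters run from scale $r$ to scale $R$ at the boundary: suitably normalized, it is $(r/R)^\alpha$. Two \emph{independent} clusters cost $(V(r)/V(R))^2$. The two costs differ because two clusters merge on a dyadic scale $s$ with probability of order $g(s)$, and these effects accumulate when $\int^\infty g(s)\,ds/s=\infty$. We turn this into inequalities by applying the BK inequality, and in the other direction the Harris inequality, one scale at a time.

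Several of these ingredients have precedents. Exits from a random box and gluing by long edges are used in \cite{BB,H1}. The sliding argument is a relative of the counting proof of the universal half-plane exponents in planar percolation \cite{We}. Strict inequalities between planar arm exponents were derived from refinements of correlation inequalities in \cite{BN,RT}. Cho and Song \cite[Section 5]{CS} bound stable harmonic functions in non-Dini domains by summing disjoint contributions over scales and iterating the resulting inequality for the ratio to $r^{\alpha/2}$. We use that device in Subsection \ref{ss:upper}.

Section \ref{s:prelim} collects bulk estimates and proves mean value and gluing inequalities. Theorems \ref{t:factor} and \ref{t:half} are proved in Section \ref{s:factor}. Section \ref{s:two} contains the two-cluster estimates, and Section \ref{s:main} proves Theorem \ref{t:main} and its corollaries. A moment estimate in the bulk is deferred to the appendix.

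\smallskip
\textbf{Notations}: We write $f\lesssim f'$ if $f\le Cf'$, and $f\asymp f'$ if $f\lesssim f'\lesssim f$. Constants $c,C$ and implicit constants depend only on $d$, $\alpha$ and the norm. The cardinality of a set $A$ is $|A|$. A \emph{graph} $G$ is any subgraph of the complete graph on $\Z^d$, and a set of vertices is identified with the complete graph on it. The subgraph of $G$ induced on $A$ is $G\cap A$. For $W\subset\Z^d$, $\tau_G(W,y)=\tau_G(y,W)$ is the probability that $y$ is connected to $W$ in $G$, and $\tau_G(x,y,z)$ is the probability that $x,y,z$ lie in one cluster of $G$. All paths are self-avoiding. Finally,
\[
\sigma:=\frac{d-\alpha}2,\qquad \pi_r(x,y):=\frac{r^\alpha}{(r+|x-y|)^{d+\alpha}},\qquad H_t:=\{x\in\Z^d:x_1>t\}.
\]

\section{Preliminary results}\label{s:prelim}

\subsection{Estimates in the bulk}

Besides \eqref{e:two}, which is \cite[Theorem 1.4]{H1}, we use the following results. If $d\le3\alpha$ and $m_1$ is the least of $\la x-y\ra,\la y-z\ra,\la z-x\ra$, then by \cite[Theorem II.1.2]{H2} and \cite[Theorem III.1.7]{H3},
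\begin{equation}\label{e:three}
\tau(x,y,z)\asymp g(m_1)^{1/2}\big(\la x-y\ra\la y-z\ra\la z-x\ra\big)^{-\sigma}.
\end{equation}
If $d<3\alpha$, then by \cite[Theorem II.1.1]{H2},
\begin{equation}\label{e:mom}
\E|K(0)\cap B_r|^3\lesssim r^{d+2\alpha},\qquad r\ge1.
\end{equation}
By \cite[Theorem 1.1]{H1}, \cite[Theorem III.1.1]{H3} and \cite[Theorem II.1.1]{H2}, $\P(|K(0)|\ge n)$ has order $n^{-1/2}$, $n^{-1/2}(\log n)^{1/4}$ or $n^{-(d-\alpha)/(d+\alpha)}$ according as $d>3\alpha$, $d=3\alpha$ or $d<3\alpha$. In particular all clusters are finite, and
\begin{equation}\label{e:vol}
\E[|K(0)|\wedge m(r)]\asymp m(r)\,\P(|K(0)|\ge m(r))\asymp r^\alpha.
\end{equation}
Gladkov's inequality \cite[Theorem 1.1]{Gl}, applied to finite subgraphs and passed to the limit, gives
\begin{equation}\label{e:Gl}
\tau_G(x,y,z)^2\le8\,\tau_G(x,y)\tau_G(y,z)\tau_G(z,x)\quad\text{for every graph }G.
\end{equation}
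We use the BK inequality \cite{BK} freely. We also use that, given a cluster $K_G(x)$ and its open edges, the configuration on $G\setminus K_G(x)$ is unconditioned percolation.

Two elementary sums will recur. First, for fixed $s\in[0,d)$ and all $r\ge1$,
\begin{equation}\label{e:conv}
\sum_v\pi_r(x,v)\la v-y\ra^{-s}\lesssim(r+|x-y|)^{-s}.
\end{equation}
Second, let $Q$ be a cube of side $\ell$. For $a\in Q$ put $\delta_a:={\rm dist}(a,Q^c)$ and $\kappa_Q(a):=\sum_{b\notin Q}p_{ab}\asymp\delta_a^{-\alpha}$. Since $\alpha<1$, the sum of $\kappa_Q$ over $Q\cap B(a,t)$ is at most $Ct^d(t\vee\delta_a)^{-\alpha}$ for $1\le t\le\ell$. Summing over dyadic $t$ gives $\sum_{b\in Q}\tau(a,b)\kappa_Q(b)\lesssim\log(2\ell/\delta_a)$ and, for fixed $s\in[0,d-\alpha)$,
\begin{equation}\label{e:kappa}
\sum_{b\in Q}\kappa_Q(b)\la a-b\ra^{-s}\lesssim\ell^{d-\alpha-s},\qquad
\sum_{a,b\in Q}\kappa_Q(a)\tau(a,b)\kappa_Q(b)\lesssim\ell^{d-\alpha}.
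\end{equation}

The function $g$ enters the proof of Theorem \ref{t:main} through the next proposition, which is proved in the appendix.

\begin{prop}\label{p:bulk}
Let $Q$ be a cube of side $\rho$, and let $\cC$ range over the clusters of $Q$. Then
\[
\E\sum_\cC|\cC|^4\lesssim g(\rho)\rho^{2(d+\alpha)},\qquad\text{and, if }d\le3\alpha,\qquad\E\sum_\cC|\cC|^3\gtrsim g(\rho)^{1/2}\rho^{3(d+\alpha)/2}.
\]
\end{prop}

\subsection{Mean value inequalities}

For $r\ge1$, let $\xi$ be uniform on $[r/2,r]$ and define the symmetric kernel
\[
q_{x,r}(a,b):=p_{ab}\cdot{\rm Prob}\big(\text{exactly one of $a,b$ lies in }B(x,\xi)\big).
\]
We have $q_{x,r}(a,b)\le p_{ab}(1\wedge 2|a-b|/r)$. Since $\alpha<1$, this gives $\sum_aq_{x,r}(a,b)\lesssim r^{-\alpha}$.

\begin{lemma}\label{l:kernel}
Suppose $f\ge0$ satisfies $\sum_{a\in B(x,r)}f(a)\le\eta r^\alpha$, and $f(a)\le\eta r^{\alpha-d}$ for $|a-x|>r/4$. Then $\sum_af(a)q_{x,r}(a,b)\lesssim\eta\,\pi_r(x,b)$ for all $b$.
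\end{lemma}
\begin{proof}
Suppose $q_{x,r}(a,b)>0$, and either $|a-x|\le r/4$ or $|b-x|>2r$. Then $a\in B(x,r)$ and $|a-b|\gtrsim r+|x-b|$, so these terms contribute at most $C\eta\,\pi_r(x,b)$. The other terms occur only if $|b-x|\le2r$, and they contribute at most $C\eta r^{\alpha-d}r^{-\alpha}$.
\end{proof}

\begin{lemma}\label{l:mean}
Let $G$ be any graph.

\noindent{\rm(i)} If $r>0$ and $W\cap B(x,r)=\emptyset$, then $\tau_G(x,W)\lesssim\sum_b\pi_r(x,b)\tau_G(b,W)$.

\noindent{\rm(ii)} Let $r\ge1$, $W\subset B(x,r/8)$ and $\eta:=r^{-\alpha}\sum_a\tau_{G\cap B(x,r)}(W,a)$. The probability that some open path in $G$ from $W$ to $y$ leaves $B(x,r)$ is at most
\[
C\eta\sum_b\pi_r(x,b)\tau_G(b,y)\lesssim\eta\,(r+|x-y|)^{\alpha-d}.
\]
\end{lemma}
\begin{proof}
(i) For $r<1$, keep only the term $b=x$. For $r\ge1$, cut an open path from $x$ to $W$ at its first edge leaving $B(x,\xi)$. By the BK inequality and averaging over $\xi$,
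\[
\tau_G(x,W)\le\sum_{a,b}\tau(x,a)q_{x,r}(a,b)\tau_G(b,W).
\]
By \eqref{e:two}, Lemma \ref{l:kernel} applies to $\tau(x,\cdot)$ with $\eta=C$.

(ii) The same decomposition bounds the probability by $\sum_{a,b}f(a)q_{x,r}(a,b)\tau_G(b,y)$, where $f:=\tau_{G\cap B(x,r)}(W,\cdot)$. If $|a-x|>r/4$, then $B(a,r/8)$ misses $W$, and (i) gives $f(a)\lesssim r^{-d}\sum_bf(b)=\eta r^{\alpha-d}$. Now apply Lemma \ref{l:kernel} and \eqref{e:conv}.
\end{proof}

In the setting of (ii), it follows that
\begin{gather}
\tau_G(W,y)\le\tau_{G\cap B(x,r)}(W,y)+C\eta\sum_b\pi_r(x,b)\tau_G(b,y),\label{e:mean}\\
\sum_{y\in B(x,R)}\tau_G(W,y)\lesssim\eta R^\alpha\quad\text{for }R\ge r.\label{e:sum}
\end{gather}
Taking $W=\{x\}$, we obtain the middle inequality below; the outer ones follow from the definition and \eqref{e:two}:
\begin{equation}\label{e:doubling}
(r/R)^\alpha h_U(x,r)\le h_U(x,R)\lesssim h_U(x,r)\lesssim1,\qquad1\le r\le R.
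\end{equation}
Thus changing the radius by a bounded factor changes $h_U$ and $V$ by a bounded factor. We use this without further comment.

\subsection{Gluing clusters}

For $z\in\Z^d$ and $r\ge1$, define the normalized mass of a set $A$ by
\[
\mu(A)=\mu_{z,r}(A):=r^\sigma\sum_{v\in A}\pi_r(z,v),\qquad\bmu(A):=\mu(A)\wedge1.
\]
If $A\subset B(z,10r)$, then $\mu(A)\asymp r^{\sigma-d}|A|=r^{-\alpha-\sigma}|A|$. If also $A'$ is disjoint from $A$, then $\sum_{a\in A,v\in A'}\|a-v\|^{-d-\alpha}\gtrsim\mu(A)\mu(A')$. Writing $A\sim A'$ when an open edge joins the two sets, we get
\begin{equation}\label{e:link}
\P(A\sim A')\ge c_0\,\bmu(A)\bmu(A')
\end{equation}
for some $c_0\in(0,1)$. To remove truncations we use
\begin{equation}\label{e:trunc}
t^j\le\lambda^j(t\wedge1)^j+t^{j+1}/\lambda,\qquad t\ge0,\ \lambda\ge1.
\end{equation}
For instance, if $Z\ge0$ and $\E Z^2\lesssim\E Z<\infty$, then $\E[Z\wedge1]\gtrsim\E Z$.

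\begin{lemma}\label{l:mass}
For every graph $G$ and all $x,y$,

\noindent{\rm(i)} $\E\mu(K_G(y))^2\lesssim\E\mu(K_G(y))\lesssim\E\bmu(K_G(y))$;

\noindent{\rm(ii)} $\E[\mu(K_G(x))\mu(K_G(y));\,y\notin K_G(x)]\lesssim\E[\bmu(K_G(x))\bmu(K_G(y));\,y\notin K_G(x)]$.
\end{lemma}
\begin{proof}
By \eqref{e:Gl} and \eqref{e:two}, $\tau_G(y,v,v')\lesssim(\tau_G(y,v)+\tau_G(y,v'))\la v-v'\ra^{-\sigma}$. Multiply by $r^{2\sigma}\pi_r(z,v)\pi_r(z,v')$, sum, and use \eqref{e:conv}. This gives the first inequality in (i), and \eqref{e:trunc} gives the second. For (ii), condition on $K_G(x)$ and apply (i) in its complement, then repeat with $x$ and $y$ exchanged.
\end{proof}

\begin{lemma}\label{l:glue}
Let $r\ge1$, $x\in S\subset B(x,r)$, and $y\in T$ with $S\cap T=\emptyset$. Then
\[
\tau_{S\cup T}(x,y)\gtrsim h_S(x,r)\sum_v\pi_r(x,v)\tau_T(v,y).
\]
\end{lemma}
\begin{proof}
Take $\mu=\mu_{x,r}$. The edges in $S$, in $T$, and between $S$ and $T$ are independent. By \eqref{e:link} and Lemma \ref{l:mass}(i), $\tau_{S\cup T}(x,y)\gtrsim\E\mu(K_S(x))\,\E\mu(K_T(y))$. The first factor is comparable to $r^{-\sigma}h_S(x,r)$.
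\end{proof}

\section{Proofs of Theorems \ref{t:factor} and \ref{t:half}}\label{s:factor}

\begin{proof}[Proof of Theorem \ref{t:factor}]
If $r<3$, both sides are comparable to $1$. Otherwise let $t=r/3$. The lower bound is Lemma \ref{l:glue} with $S=U\cap B(x,t)$ and $T=U\cap B(y,t)$. For the upper bound, apply \eqref{e:mean} with radius $t$, first at $x$ and then at $y$:
\[
\tau_U(x,y)\lesssim h_U(x,t)\sum_b\pi_t(x,b)\Big(\tau_{U\cap B(y,t)}(b,y)+h_U(y,t)t^{\alpha-d}\Big)\lesssim h_U(x,t)h_U(y,t)t^{\alpha-d}.\qedhere
\]
\end{proof}

We record two consequences. Taking $U=\Z^d$ and using \eqref{e:two},
\begin{equation}\label{e:hbulk}
h_{\Z^d}(x,r)\asymp1.
\end{equation}
Also, for $W=K_{U\cap B(x,r)}(x)$,
\begin{equation}\label{e:pioneer}
\E\sum_{a\in W}\kappa_{B(x,r)}(a)\lesssim h_U(x,r).
\end{equation}
Indeed, $\kappa_{B(x,r)}(a)\lesssim r^{-\alpha}$ for $|a-x|\le r/2$. For the other $a$ we have $\tau_U(x,a)\lesssim h_U(x,r)r^{\alpha-d}$, and \eqref{e:kappa} applies with $s=0$.

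For $t\in\N=\{1,2,\dots\}$, put $h(t,r):=h_H(te_1,r)$. By translation invariance, $h_H(x,r)=h(x_1,r)$ and $h$ is nondecreasing in $t$. By \eqref{e:hbulk} and \eqref{e:doubling}, $h(t,r)\asymp1$ when $r\lesssim t$.

\begin{lemma}\label{l:source}
Let $t\le R$ be positive integers and $y=10Re_1$. Then
\begin{gather}
\sum_v\pi_t(0,v)\tau_{H_{2t}}(v,y)\asymp\sum_v\pi_t(0,v)\tau_{H_{-t}}(v,y)\asymp h(t,R)R^{\alpha-d},\label{e:source1}\\
\sum_v\pi_t(0,v)\sum_{x\in B_R}\tau_{H_{-t}}(v,x)\lesssim R^\alpha h(t,R).\label{e:source2}
\end{gather}
\end{lemma}
\begin{proof}
Lemma \ref{l:glue} with $S=H_{-3t}\cap B(-2te_1,t)$ and $T=H_{-t}$ gives, for every $x$,
\[
\sum_v\pi_t(0,v)\tau_{H_{-t}}(v,x)\lesssim\tau_{H_{-3t}}(-2te_1,x).
\]
Theorem \ref{t:factor} now gives the upper bounds in \eqref{e:source1}, and \eqref{e:sum} gives \eqref{e:source2}. For the lower bounds, restrict the first sum in \eqref{e:source1} to $v\in B(4te_1,t)$ and apply Theorem \ref{t:factor}.
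\end{proof}

\begin{proof}[Proof of Theorem \ref{t:half}]
With $t,R,y$ as above, $\tau_H(e_1,y)\asymp h(1,R)R^{\alpha-d}$. Bound this quantity from above by \eqref{e:mean} with radius $t$, and from below by Lemma \ref{l:glue} with $S=H\cap B(e_1,t)$ and $T=H_{2t}$. By \eqref{e:source1}, we obtain $h(1,R)\asymp h(1,t)h(t,R)$. That is,
\begin{equation}\label{e:QM}
h(t,R)\asymp V(t)/V(R),\qquad t\le R.
\end{equation}
Together with Theorem \ref{t:factor} and \eqref{e:doubling}, this proves the formula for $\tau_H$.

For the second assertion, fix $r,n\in\N$. Put $t_k=8^kr$ for $1\le k\le n$, and let $R=t_n$, $x=re_1$, $y=-10Re_1$ and $A_k=B(2t_ke_1,t_k)$. Define
\[
Z_k:=t_k^{-d-\alpha}\,|K_H(x)\cap A_k|\,|K_{-H}(y)\cap(-A_k)|,\qquad Z:=\sum_{k=1}^nZ_k.
\]
The two clusters are independent, and the model is invariant under $v\mapsto-v$. For $a\in A_k$, Theorem \ref{t:factor} gives $\tau_H(x,a)\asymp h(r,t_k)t_k^{\alpha-d}$ and $\tau_{-H}(y,-a)\asymp h(t_k,R)R^{\alpha-d}$. By \eqref{e:QM}, $\E Z_k\asymp\gamma:=h(r,R)R^{\alpha-d}$ for every $k$. For $j\le k$ and $K=K_H(x)$, inequality \eqref{e:Gl} gives
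\[
\E\big[|K\cap A_j||K\cap A_k|\big]\lesssim\big(\E|K\cap A_j|\;\E|K\cap A_k|\big)^{1/2}(t_jt_k)^{d/2}t_k^{-\sigma},
\]
and the same bound holds for $K=-K_{-H}(y)$. Hence $\E[Z_jZ_k]\lesssim\gamma(t_j/t_k)^\sigma$, and so $\E Z^2\lesssim n\gamma\lesssim\E Z$. Given the two clusters, an open edge joins them with probability at least $c(Z\wedge1)$. Therefore
\[
R^{\alpha-d}\gtrsim\tau(x,y)\gtrsim\E[Z\wedge1]\gtrsim n\,h(r,R)R^{\alpha-d}.
\]
By \eqref{e:QM}, there is a fixed $n$ with $V(8^nr)\ge2V(r)$ for all $r\in\N$. Iteration completes the proof.
\end{proof}

\section{Two-cluster estimates}\label{s:two}

Fix $r\in\N$ and let $Q:=\{-r+1,\dots,0\}^d$. The cubes $Q+z$, $z\in r\Z^d$, tile $\Z^d$. Order $r\Z^d$ lexicographically and set
\[
\Omega:=\bigcup_{z\succ0}(Q+z),\qquad w(u):=\pi_r(0,u).
\]
Then $H\subset\Omega\subset\Omega\cup Q\subset H_{-r}$. The reason for using $\Omega$ is that its translates are nested: $(\Omega\cup Q)+z'\subset\Omega+z$ whenever $z'\succ z$.

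\subsection{The lower bound}

\begin{prop}\label{p:lower}
There is $L_0$, independent of $r$, such that for all integers $\rho\ge L_0r$, with $K_\rho:=K_{\Omega\cap B_\rho}$,
\[
\sum_{u,v}w(u)w(v)\,\E\big[|K_\rho(u)||K_\rho(v)|;\,v\notin K_\rho(u)\big]\gtrsim(r\rho)^\alpha.
\]
\end{prop}
\begin{proof}
By Theorem \ref{t:half} and \eqref{e:QM}, we can make $h(r,\rho)$ as small as we wish by taking $L_0$ large.

\emph{Step 1: sliding the boundary.} Let $D:=\tau_{\Omega\cup Q}-\tau_\Omega$. When $y\in K(x)$, let $\zeta(x,y)$ be the largest $z\in r\Z^d$ such that $x$ and $y$ are connected in $(\Omega\cup Q)+z$. It exists because clusters are finite, and some open path from $x$ to $y$ meets $Q+\zeta(x,y)$. By translation invariance, $\P(y\in K(x),\,\zeta(x,y)=z)=D(x-z,y-z)$. Thus
\[
\sum_{x,y\in B_\rho}D(x,y)=\sum_{x\in Q}\sum_y\P\big(y\in K(x)\text{ and }x,y\in B(\zeta(x,y),\rho)\big).
\]
Since $\rho\ge3r$, the last event occurs if $y\in K(x)$ and no open path from $x$ to $y$ leaves $B(x,\rho/3)$. Keep only $y\in B(x,\eps\rho)$, where $\eps\rho\ge1$. By Lemma \ref{l:mean}(ii), the sum is at least $r^d\rho^\alpha(c\eps^\alpha-C\eps^d)$. Fix a small $\eps$. By \eqref{e:source2}, the pairs with $x$ or $y$ in $B_{3r}$ contribute at most $Cr^d\rho^\alpha h(r,\rho)$. So, for large $L_0$,
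\begin{equation}\label{e:slide}
\sum_{x,y\in B_\rho\setminus B_{3r}}D(x,y)\gtrsim r^d\rho^\alpha.
\end{equation}

\emph{Step 2: removing the cube.} Fix $x,y\in\Omega\setminus B_{3r}$. Put $S=K_\Omega(x)$, $T=K_\Omega(y)$ and $\Pi(u,v):=\P(u\in S,\,v\in T,\,S\ne T)$. On the event counted by $D(x,y)$ we have $S\ne T$. A shortest open path from $S$ to $T$ in $\Omega\cup Q$ then begins with an edge into $Q$, ends with an edge out of $Q$, and otherwise avoids $S\cup T$. Conditioning on $S$ and $T$,
\[
D(x,y)\le\sum_{a,b\in Q}\tau(a,b)\sum_{u,v\in\Omega}p_{au}\,p_{bv}\,\Pi(u,v).
\]
Condition on $T$ and apply Lemma \ref{l:mean}(i) in $\Omega\setminus T$. This gives $\Pi(u,v)\lesssim\sum_{u'}w(u')\Pi(u',v)$ for $u\in B_{2r}$. For $u\notin B_{2r}$ we have $p_{au}\lesssim r^{-\alpha}w(u)\lesssim\kappa_Q(a)w(u)$. Hence
\[
\sum_{u\in\Omega}p_{au}\Pi(u,v)\lesssim\kappa_Q(a)\sum_uw(u)\Pi(u,v).
\]
The same holds in the variable $v$. By \eqref{e:kappa}, $D(x,y)\lesssim r^{d-\alpha}\sum_{u,v}w(u)w(v)\Pi(u,v)$. Summing over $x,y$ and using \eqref{e:slide}, we get
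\begin{equation}\label{e:F}
\sum_{u,v}w(u)w(v)F(u,v)\gtrsim(r\rho)^\alpha,
\end{equation}
where $F(u,v):=\E[|K_\Omega(u)\cap B_\rho|\,|K_\Omega(v)\cap B_\rho|;\,v\notin K_\Omega(u)]$.

\emph{Step 3: localization.} Conditioning on $K_\Omega(v)$ gives $F(u,v)\lesssim\rho^\alpha\E|K_\Omega(v)\cap B_\rho|$. Also $\sum_{u\notin B_{\rho/2}}w(u)\lesssim(r/\rho)^\alpha$. By \eqref{e:source2}, the pairs with $u$ or $v$ outside $B_{\rho/2}$ contribute at most $C(r\rho)^\alpha h(r,\rho)$ to \eqref{e:F}, and may be discarded.

Let $u,v\in B_{\rho/2}$. Condition on $K_\Omega(v)$ and apply \eqref{e:sum} in its complement, with $W=\{u\}$ and radius $\rho/2$. This replaces $|K_\Omega(u)\cap B_\rho|$ in $F(u,v)$ by $C|K_\rho(u)|$. Then condition on $K_\Omega(u)$ and its open edges, and do the same for $v$. Since $v\notin K_\Omega(u)$ implies $v\notin K_\rho(u)$, the proposition follows.
\end{proof}

Define $\Psi(r):=V(r)^2/r^\alpha$ for $r\ge1$. By conditioning on one cluster and using \eqref{e:source2}, the left side in Proposition \ref{p:lower} is at most $C\rho^{2\alpha}h(r,\rho)^2$. In view of \eqref{e:QM}, this proves
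\begin{equation}\label{e:mono}
\Psi(R)\lesssim\Psi(r)\quad\text{for all }1\le r\le R.
\end{equation}

\subsection{The upper bound}

We first show that a cube contains enough large clusters to serve as connectors.

\begin{lemma}\label{l:connect}
Let $Q'\subset B_{10\rho}$ be a cube with side in $[\rho,3\rho]$, where $\rho\ge1$. Let $\mu=\mu_{0,\rho}$ and $\Sigma_j(Q'):=\sum_\cC\bmu(\cC)^j$, the sum being over the clusters of $Q'$. Then
\[
\E\frac{\Sigma_2}{1+\Sigma_2}\gtrsim1,\qquad\text{and, if }d\le3\alpha,\qquad\E\frac{\Sigma_3}{1+\Sigma_2}\gtrsim g(\rho)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $s_j:=\E\sum_\cC\mu(\cC)^j=\sum_{y\in Q'}\mu(\{y\})\,\E\mu(K_{Q'}(y))^{j-1}$. We have $s_2\asymp1$ by \eqref{e:hbulk}, and $s_3\lesssim s_2$ by Lemma \ref{l:mass}(i). If $d\le3\alpha$, Proposition \ref{p:bulk} gives $s_4\lesssim g(\rho)\lesssim g(\rho)^{1/2}\lesssim s_3$. So in each case of the statement, \eqref{e:trunc} yields $\E\Sigma_j\gtrsim s_j$. Conditioning on one cluster gives $\E[\Sigma_j\Sigma_2]\le(1+s_2)\E\Sigma_j$. By the Cauchy--Schwarz inequality,
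\[
\E\frac{\Sigma_j}{1+\Sigma_2}\ge\frac{(\E\Sigma_j)^2}{\E[\Sigma_j(1+\Sigma_2)]}\gtrsim s_j.\qedhere
\]
\end{proof}

Let $Q^*:=B(2re_1,r)$.

\begin{prop}\label{p:upper}
For each integer $R\ge r$ there is a cube $\Lambda$ with $B_R\subset\Lambda\subset B_{3R}$ such that $\Omega':=\Omega\cap\Lambda$ satisfies
\[
r^{-2d}\sum_{u,v\in Q^*}\E\big[|K_{\Omega'}(u)||K_{\Omega'}(v)|;\,v\notin K_{\Omega'}(u)\big]\lesssim(rR)^\alpha.
\]
\end{prop}
\begin{proof}
For $z\in r\Z^d\cap B_R$, consider the event that $x,y$ are connected in $((\Omega\cup Q)+z)\cap B_{2R}$ but not in $(\Omega+z)\cap B_{2R}$. For fixed $x,y$, these events are disjoint. So their probabilities, summed over $x,y,z$, total at most $CR^{d+\alpha}$. There are at least $(R/r)^d$ values of $z$. For one of them, $\Lambda:=B_{2R}-z$ satisfies
\begin{equation}\label{e:pigeon}
\sum_{x,y\in\Omega'}\big(\tau_{\Omega'\cup Q}(x,y)-\tau_{\Omega'}(x,y)\big)\lesssim r^dR^\alpha.
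\end{equation}
Take $\mu=\mu_{0,r}$, $S=K_{\Omega'}(x)$ and $T=K_{\Omega'}(y)$. Condition on the edges inside $\Omega'$ and inside $Q$, and suppose $S\ne T$. By \eqref{e:link}, some cluster of $Q$ is joined to both $S$ and $T$ with probability at least $c\,\bmu(S)\bmu(T)(\Sigma_2(Q)\wedge1)$. By Lemmas \ref{l:connect} and \ref{l:mass}(ii),
\[
\tau_{\Omega'\cup Q}(x,y)-\tau_{\Omega'}(x,y)\gtrsim r^{2\sigma-2d}\,\E\big[|S\cap Q^*||T\cap Q^*|;\,S\ne T\big].
\]
Sum over $x,y$ and compare with \eqref{e:pigeon}.
\end{proof}

\section{Proofs of Theorem \ref{t:main} and Corollaries \ref{c:three} and \ref{c:volume}}\label{s:main}

\subsection{Proof of the upper bound in Theorem \ref{t:main}}\label{ss:upper}

Fix an integer $L\ge L_0\vee10$.

\begin{lemma}\label{l:key}
If $d\le3\alpha$, then $\sum_{k\ge1}g(L^kr)\Psi(L^kr)\lesssim\Psi(r)$ for all $r\in\N$.
\end{lemma}
\begin{proof}
We use $\Omega$ and $w$ from Section \ref{s:two}. Fix $n\in\N$, and put $\rho_k=L^kr$, $R=\rho_{n+1}$ and $y=10Re_1$. Let $\Lambda_0=\emptyset$ and $\Lambda_k=\Omega\cap B_{\rho_k}$ for $k\ge1$.

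\emph{Step 1: a telescoping sum.} Under $\P_k$, take two percolation configurations on $\Omega$, called red and blue, which coincide on the edges of $\Lambda_k$ and are otherwise independent. Fix $u,v\in\Omega$. Let $\mathcal E_k$ be the event that there are a red open path from $u$ to $y$ and a blue open path from $v$ to $y$ with no common edge in $\Lambda_k$. Set
\[
\mathcal S_k:=\{v\notin K_{\Lambda_k}(u)\},\qquad Z_k:=\P_k(\mathcal E_k\cap\mathcal S_k),\qquad\Delta_k:=\P_{k+1}\big(\mathcal E_{k+1}\cap(\mathcal S_k\setminus\mathcal S_{k+1})\big).
\]
We claim that
\[
Z_k\ge\P_{k+1}(\mathcal E_{k+1}\cap\mathcal S_k)=Z_{k+1}+\Delta_k.
\]
To see this, we use the edge splitting of \cite{BK}. One at a time, replace each edge $e$ of $\Lambda_{k+1}$ that is not an edge of $\Lambda_k$ by independent red and blue copies, and require the paths to be disjoint only on the edges still shared. Condition on all other edges, which determines $\mathcal S_k$. If suitable paths exist with $e$ closed, they exist after the splitting. If they exist only with $e$ open, then exactly one of them uses $e$, and they survive whenever the copy of that color is open. So no splitting lowers the probability, and the claim follows. Hence
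\begin{equation}\label{e:tele}
\sum_{k=1}^n\Delta_k\le Z_0=\tau_\Omega(u,y)\tau_\Omega(v,y).
\end{equation}

\emph{Step 2: a lower bound for $\Delta_k$.} Let $1\le k\le n$, $\rho=\rho_k$ and $\mu=\mu_{0,\rho}$, and work under $\P_{k+1}$. The cubes $Q_1=B(3\rho e_1,\rho)$ and $Q_2=B(6\rho e_1,\rho)$ are disjoint subsets of $\Lambda_{k+1}\setminus\Lambda_k$. The half-space $T=H_{2L\rho}$ is disjoint from $\Lambda_{k+1}$. Condition on the edges inside each of $\Lambda_k,Q_1,Q_2,T$, and suppose that $\mathcal S_k$ holds. Put $A_1=K_{\Lambda_k}(u)$ and $A_2=K_{\Lambda_k}(v)$, and let $Y_1$ and $Y_2$ be the red and the blue cluster of $y$ in $T$.

Call a pair $(\cC_1,\cC_2)$ of clusters of $Q_1$ and $Q_2$ \emph{good} if the five links
\[
A_1\sim\cC_1,\qquad\cC_1\sim Y_1\text{ in red},\qquad A_2\sim\cC_2,\qquad\cC_2\sim Y_2\text{ in blue},\qquad\cC_1\sim\cC_2
\]
are present. A good pair forces $\mathcal E_{k+1}\setminus\mathcal S_{k+1}$. Distinct links are conditionally independent. By \eqref{e:link}, we may thin them so that a link between sets $A$ and $A'$ has probability exactly $c_0\bmu(A)\bmu(A')$. The number $N$ of good pairs then has conditional mean
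\[
\overline N=c_0^5\prod_{i=1}^2\bmu(A_i)\,\bmu(Y_i)\,\Sigma_3(Q_i).
\]
Now $N\le N_1N_2$, where $N_i$ counts the clusters of $Q_i$ linked to both $A_i$ and $Y_i$. Given that a particular pair is good, $N_1$ and $N_2$ are independent, and $N_i$ has mean at most $1+\Sigma_2(Q_i)$. So the conditional second moment of $N$ is at most $\overline N\prod_i(1+\Sigma_2(Q_i))$. Therefore $N>0$ with conditional probability at least $\overline N/\prod_i(1+\Sigma_2(Q_i))$.

By Lemma \ref{l:mass}(i) and \eqref{e:source1} with $t=L\rho$, we have $\E\bmu(Y_i)\gtrsim\rho^\sigma h(\rho,R)R^{\alpha-d}$. Take expectations, using independence and Lemmas \ref{l:connect} and \ref{l:mass}(ii). Since $4\sigma-2d=-2\alpha$, we obtain
\[
\Delta_k\gtrsim g(\rho)\,h(\rho,R)^2R^{2\alpha-2d}\,\rho^{-2\alpha}\,\E\big[|A_1||A_2|;\,\mathcal S_k\big].
\]

\emph{Step 3: summation.} Multiply \eqref{e:tele} by $w(u)w(v)$ and sum over $u,v$. Apply Step 2 and Proposition \ref{p:lower} on the left, and \eqref{e:source1} on the right. This gives
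\[
\sum_{k=1}^ng(\rho_k)\,(r/\rho_k)^\alpha\,h(\rho_k,R)^2\lesssim h(r,R)^2.
\]
Insert \eqref{e:QM}, cancel $V(R)^{-2}$, and let $n\to\infty$.
\end{proof}

We can now prove the upper bound. If $d>3\alpha$, the integral in Theorem \ref{t:main} is bounded and \eqref{e:mono} suffices. Let $d\le3\alpha$. For $k\ge0$ write $g_k=g(L^k)\le2$ and $\psi_k=\Psi(L^k)$, and let $I_j=\sum_{k\ge j}g_k\psi_k$. Lemma \ref{l:key} gives $I_j\le C_1\psi_j$, so
\[
I_{j+1}=I_j-g_j\psi_j\le e^{-g_j/C_1}I_j.
\]
Let $i\le n$, and suppose first that $\sum_{k=i}^ng_k\ge1$. Take the largest $j\in[i,n]$ with $\sum_{k=j}^ng_k\ge1$; this sum is at most $3$. By \eqref{e:mono},
\[
\psi_n\lesssim\sum_{k=j}^ng_k\psi_k\le I_j\lesssim\psi_i\exp\Big(-C_1^{-1}\sum_{k=i}^ng_k\Big).
\]
If $\sum_{k=i}^ng_k<1$, the same bound on $\psi_n$ follows directly from \eqref{e:mono}. As $g$ is nonincreasing, $\int_{L^i}^{L^{n+1}}g(s)\,ds/s\le(\log L)\sum_{k=i}^ng_k$. This proves the upper bound with $\lambda_2=1/(2C_1\log L)$.\qed

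\subsection{Proof of the lower bound in Theorem \ref{t:main}}

If $d<3\alpha$, the bound holds with $\lambda_1=\alpha/2$, because $V(R)\gtrsim V(r)$. For the rest of this subsection, $d\ge3\alpha$. We first transfer Proposition \ref{p:bulk} to clusters in an arbitrary set.

\begin{lemma}\label{l:third}
For $u\in U\subset\Z^d$ and $\rho\ge1$,
\[
M(\rho):=\E|K_{U\cap B(u,\rho)}(u)|^3\lesssim g(\rho)\rho^{d+2\alpha}h_U(u,\rho).
\]
\end{lemma}
\begin{proof}
Let $\eps\in(0,1)$ and $\ell=\eps\rho\ge8$. Constants below do not depend on $\eps$. Put $K=K_{U\cap B(u,\rho)}(u)$ and $W=K_{U\cap B(u,\ell/8)}(u)$. Then $K\setminus W$ is the union of those clusters $\cC$ of $(U\cap B(u,\rho))\setminus W$ for which $\cC\sim W$. Let $y_j$ be the conditional mean of $\sum_{\cC\sim W}|\cC|^j$ given $W$. Distinct clusters and their links to $W$ use disjoint edges, so the BK inequality and $y_2^2\le y_1y_3$ give
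\[
\E\big[|K\setminus W|^3\,\big|\,W\big]\le y_3+3y_1y_2+y_1^3\le3(y_3+y_1^3).
\]
Thus $\E[|K|^3\mid W]\lesssim y_3+\E[|K|\mid W]^3$.

Apply \eqref{e:sum} in the graph obtained from $U\cap B(u,\rho)$ by deleting the edges of $B(u,\ell/8)$ that touch $W$. It gives $\E[|K|\mid W]\lesssim\eps^{-\alpha}\E[|K_{U\cap B(u,\ell)}(u)|\mid W]$. Next, a union bound over the edges from $W$ to $B(u,\ell/8)^c$, together with \eqref{e:pioneer}, gives $\E y_3\lesssim h_U(u,\ell)\,\E|K_{B_{2\rho}}(0)|^3$. By translation invariance and Proposition \ref{p:bulk},
\[
\E|K_{B_{2\rho}}(0)|^3\le|B_\rho|^{-1}\sum_{a\in B_\rho}\E|K_{B_{3\rho}}(a)|^3\lesssim g(\rho)\rho^{d+2\alpha}.
\]
With Jensen's inequality, we arrive at
\[
M(\rho)\lesssim\eps^{-3\alpha}M(\ell)+g(\rho)\rho^{d+2\alpha}h_U(u,\ell).
\]
We have $h_U(u,\ell)\le\eps^{-\alpha}h_U(u,\rho)$, and $g(\ell)\ell^{d+2\alpha}\le2\eps^{5\alpha}g(\rho)\rho^{d+2\alpha}$ for $\rho\ge\rho_*(\eps)$. So the ratio $\widetilde M(\rho)$ of the two sides in the lemma satisfies $\widetilde M(\rho)\le C\eps^\alpha\widetilde M(\eps\rho)+C\eps^{-\alpha}$ for $\rho\ge\rho_*(\eps)\vee(8/\eps)$. Fix $\eps$ with $C\eps^\alpha\le1/2$. On bounded intervals $\widetilde M$ is bounded uniformly in $U$ and $u$, and the lemma follows by iteration.
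\end{proof}

\begin{lemma}\label{l:block}
There is $\eps_0>0$ such that $\Psi(r)\lesssim\Psi(R)$ for all positive integers $r\le R$ with
\[
g(r)+\int_r^R\frac{g(s)}s\,ds\le\eps_0.
\]
\end{lemma}
\begin{proof}
We may assume $R\ge24r$. Take $\Omega'$ and $Q^*$ from Proposition \ref{p:upper}. Let $\rho_k=24\cdot2^kr$ and $\Lambda_k=\Omega'\cap B_{\rho_k}$ for $0\le k\le n$, where $n$ is minimal with $\rho_n\ge3R$. Then $\Lambda_n=\Omega'$ and $\rho_n\le6R$. For $u,v\in Q^*$, define
\[
X:=|K_{\Omega'}(u)|,\qquad Y:=|K_{\Omega'}(v)|,\qquad\nu:=\min\{k\le n:v\in K_{\Lambda_k}(u)\},
\]
with $\min\emptyset=\infty$. Since $H\cap B_R\subset\Omega'$, both $\E X$ and $\E Y$ are at least $cR^\alpha h(r,R)$.

\emph{Step 1: exploration.} Explore in stages $k=0,\dots,n$. In stage $k$, reveal one at a time the edges of $\Lambda_k$ that touch the known parts of the clusters of $u$ and $v$, until none is left. Let $\mathcal F_k$ be the information available after stage $k$, and $X_k:=\E[X\mid\mathcal F_k]$. Both $X$ and $Y$ are increasing. So their conditional means move in the same direction whenever an edge is revealed, and the product of these means is a submartingale. (This is the decision tree form of the Harris inequality; cf.\ \cite[Section 3]{Gl}.) Stop after stage $\nu\wedge n$. We have $X=Y$ if $\nu\le n$, and both are known if $\nu=\infty$. Hence
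\begin{equation}\label{e:harris}
\E X\,\E Y\le\E[XY;\,\nu=\infty]+\sum_{k=0}^n\E[X_k^2;\,\nu=k].
\end{equation}

Let $G_k:=\Omega'\cap B_{8\rho_k}$. On $\{\nu=k\}$, apply \eqref{e:mean} with center $0$, radius $8\rho_k$ and $W=K_{\Lambda_k}(u)$, in the graph of unrevealed edges of $\Omega'$. Sum over the target point and use \eqref{e:source2} with $t=\rho_k$. Since $(R/\rho_k)^\alpha h(\rho_k,6R)\gtrsim1$, we obtain
\begin{equation}\label{e:Xk}
X_k\lesssim(R/\rho_k)^\alpha\,h(\rho_k,6R)\,\E\big[|K_{G_k}(u)|\,\big|\,\mathcal F_k\big]\quad\text{on }\{\nu=k\}.
\end{equation}

\emph{Step 2: the cost of merging.} We claim that
\begin{equation}\label{e:merge}
r^{-2d}\sum_{u,v\in Q^*}\E\big[|K_{G_k}(u)|^2;\,\nu=k\big]\lesssim g(\rho_k)\rho_k^{2\alpha}h(r,\rho_k)^2.
\end{equation}
For $k=0$, the left side is at most $r^{-2d}\,\E\sum_\cC|\cC|^4$, where $\cC$ ranges over the clusters of $B_{8\rho_0}$. So Proposition \ref{p:bulk} gives the claim.

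For $k\ge1$, put $t=\rho_{k-1}$ and $G=G_k$. Note that $u,v\in B_{t/8}$. On $\{\nu=k\}$, choose an open spanning tree of $K_G(u)$. Its path from $u$ to $v$ leaves $B_t$. For each $\xi\in[t/2,t]$, this path therefore has an edge with exactly one endpoint in $B_\xi$. Deleting that edge leaves two subtrees, one containing $u$ and the other $v$, and one of them has at least half of the vertices. Let $\phi_u(a):=\E[|K_G(u)|^2;\,a\in K_G(u)]$. Counting pairs of vertices in the larger subtree, and using the BK inequality, we get
\[
\E\big[|K_G(u)|^2;\,\nu=k\big]\le4\sum_{a,b}q_{0,t}(a,b)\big(\phi_u(a)\tau_G(v,b)+\phi_v(a)\tau_G(u,b)\big).
\]
Recall that $G\subset H_{-r}$, and that $u,v$ have depth at most $4r$ in $H_{-r}$. By Theorem \ref{t:factor} and \eqref{e:sum}, the functions $\tau_G(u,\cdot)$ and $\tau_G(v,\cdot)$ satisfy the hypotheses of Lemma \ref{l:kernel} with center $0$, radius $t$ and $\eta=Ch(r,t)$. So the right side is at most
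\[
Ch(r,t)\,t^{-d}\big(\E|K_G(u)|^3+\E|K_G(v)|^3\big).
\]
Lemma \ref{l:third} now gives \eqref{e:merge}.

\emph{Step 3: conclusion.} Average \eqref{e:harris} over $u,v\in Q^*$. Bound the first term on the right by Proposition \ref{p:upper}. Bound the others by \eqref{e:Xk}, Jensen's inequality, \eqref{e:merge} and \eqref{e:QM}. The result is
\[
R^{2\alpha}h(r,R)^2\le C(rR)^\alpha+CR^{2\alpha}h(r,R)^2\sum_{k=0}^ng(\rho_k).
\]
The last sum is at most $C\eps_0$. For small $\eps_0$ we conclude that $h(r,R)^2\lesssim(r/R)^\alpha$, which is the assertion.
\end{proof}

Fix an integer $r_0$ with $g(r_0)\le\eps_0/4$. It suffices to prove the lower bound for integers $R\ge r\ge r_0$. Let $I=\int_r^Rg(s)\,ds/s$. Cut $[r,R]$ at integer points into at most $1+4I/\eps_0$ intervals, each contributing at most $\eps_0/2$ to $I$. Applying Lemma \ref{l:block} on each interval gives $\Psi(r)\le C^{1+4I/\eps_0}\Psi(R)$. This completes the proof of Theorem \ref{t:main}.\qed

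\subsection{Proofs of Corollaries \ref{c:three} and \ref{c:volume}}

\begin{proof}[Proof of Corollary \ref{c:three}]
By Theorem \ref{t:half}, $\tau_H(e_1,re_1)\asymp r^{\alpha-d}/V(r)$, and Gaussian boundary decay is equivalent to $V(r)\asymp r^{\alpha/2}$. The integral $\int_1^rg(s)\,ds/s$ is bounded if $d>3\alpha$, equals $\log\log r+O(1)$ if $d=3\alpha$, and equals $\log r$ if $d<3\alpha$. All the assertions follow from Theorem \ref{t:main} and the bound $V(r)\gtrsim r^\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:volume}]
Let $F(r):=\E[|K_H(e_1)|\wedge m(r)]$ and $W=K_{H\cap B(e_1,r)}(e_1)$, so that $\E|W|=r^\alpha/V(r)$. Decompose $K_H(e_1)$ into $W$ and the clusters of $H\setminus W$ linked to it. By \eqref{e:pioneer} and \eqref{e:vol},
\[
F(r)\le\E|W|+Ch(1,r)\,\E[|K(0)|\wedge m(r)]\lesssim r^\alpha/V(r).
\]
We also have $\E|W|^2\lesssim m(r)\E|W|$. This follows from Lemma \ref{l:mass}(i) if $d<3\alpha$, and from Lemma \ref{l:third} and the Cauchy--Schwarz inequality otherwise. By \eqref{e:trunc}, $F(r)\asymp r^\alpha/V(r)$. By \eqref{e:mono}, there is a constant $b>1$ with $F(br)\ge2F(r)$ for all $r\ge1$. Hence
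\[
\frac{F(r)}{m(br)}\le\frac{F(br)-F(r)}{m(br)}\le\P\big(|K_H(e_1)|\ge m(r)\big)\le\frac{F(r)}{m(r)}.
\]
Since $m(br)\asymp m(r)$, comparison with \eqref{e:vol} finishes the proof.
\end{proof}

\appendix
\section{Proof of Proposition \ref{p:bulk}}

Suppose $d\le3\alpha$, and let $m_1\le m_2\le m_3$ be the numbers $\la x-y\ra,\la y-z\ra,\la z-x\ra$ in increasing order. If $t\ge1$ and $m_1\le3t$, then $g(m_1)\lesssim g(t)(t/m_1)^\sigma$. So \eqref{e:three} gives
\begin{equation}\label{e:A}
\tau(x,y,z)\lesssim g(t)^{1/2}t^{\sigma/2}m_1^{-3\sigma/2}m_2^{-2\sigma}\le g(t)^{1/2}t^{\sigma/2}(m_1m_2)^{-7\sigma/4}.
\end{equation}
Any two sides of a triangle form a tree. Hence the last expression can be summed over two of the points one leaf at a time. Note that $7\sigma/4<d-\alpha$.

\subsection{The fourth moment}

For $d<3\alpha$, the bound follows from \eqref{e:mom}. In general, suppose $x_1,\dots,x_4$ lie in one cluster of $Q$. After relabeling, there are $z,z'\in Q$ and five edge-disjoint open paths in $Q$, possibly of length zero, joining $z$ to $x_1,x_2,z'$, and $z'$ to $x_3,x_4$. As in \cite{AN}, the BK inequality gives $\E\sum_\cC|\cC|^4\lesssim\rho^{d+5\alpha}$. This is the claim for $d>3\alpha$.

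Let $d=3\alpha$, so that $\sigma=\alpha$. We have to improve the last bound by a factor $g(\rho)$. Tile $\Z^d$ by cubic cells of side $\ell=\lceil\sqrt\rho\,\rceil$, and write $\kappa(a)$ for $\kappa_{Q'}(a)$, where $Q'$ is the cell of $a$. The terms in which one of the five paths has both ends in the same cell contribute at most $C\rho^{d+4\alpha}\ell^\alpha$, which is small enough.

In the other terms, follow the three paths from $z$ until they first leave the cell of $z$. Let $a_1,a_2,a_3$ be the last vertices before these exits, with $a_3$ on the path to $z'$. Do the same at $z'$. On the middle path, the two exit edges either coincide or are joined by an open path from some $a$ to some $b$. All the pieces are edge-disjoint. The BK inequality, followed by summation over $x_1,\dots,x_4$, bounds the contribution of these terms by
\begin{equation}\label{e:B}
C\rho^{4\alpha}\,\Gamma^2\Big(\sum_{a\in Q}\kappa(a)+\sum_{a,b\in Q}\kappa(a)\tau(a,b)\kappa(b)\Big),\qquad\Gamma:=\sup_{a_3}\sum_{a_1,a_2}\tau(a_1,a_2,a_3)\kappa(a_1)\kappa(a_2).
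\end{equation}
Here $a_1,a_2$ range over the cell of $a_3$. By \eqref{e:A} with $t=\ell$, and two uses of \eqref{e:kappa} with $s=7\alpha/4$, we have $\Gamma\lesssim g(\ell)^{1/2}\ell^\alpha$.

The function $\kappa$ is bounded, and its average over a cell is at most $C\ell^{-\alpha}$. Treating the cells within distance $\ell$ of $a$ separately, we get $\sum_{b\in Q}\tau(a,b)\kappa(b)\lesssim\ell^\alpha+\ell^{-\alpha}\rho^\alpha\lesssim\ell^{-\alpha}\rho^\alpha$. So the bracket in \eqref{e:B} is at most $C\rho^{d+\alpha}\ell^{-2\alpha}$. The total is at most $Cg(\ell)\rho^{d+5\alpha}$, and $g(\ell)\asymp g(\rho)$.\qed

\subsection{The third moment}

By monotonicity and translation invariance, it suffices to treat $Q=B_\rho$ with $\rho$ large. Let $t=\eps\rho\ge1$, where $\eps<1/4$ will be fixed below. By \eqref{e:three},
\begin{equation}\label{e:C}
\sum_{x,y,z\in B_t}\tau(x,y,z)\gtrsim g(t)^{1/2}t^{3d-3\sigma}.
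\end{equation}
Suppose $x,y,z\in B_t$ are connected, but not within $B_\rho$. A minimal open tree containing them leaves $B_\rho$. For each $\xi\in[\rho/2,\rho]$, it has an edge with exactly one endpoint in $B_\xi$, and deleting this edge separates one of the three points from the other two. By the BK inequality, such configurations contribute at most $3\sum_{a,b}f_1(a)q_{0,\rho}(a,b)f_2(b)$ to \eqref{e:C}, where
\[
f_1(a):=\sum_{x\in B_t}\tau(x,a)\lesssim t^d\la a\ra^{\alpha-d},\qquad f_2(b):=\sum_{y,z\in B_t}\tau(b,y,z)\lesssim g(t)^{1/2}t^{2d-\sigma}\la b\ra^{\alpha-d}.
\]
The bound on $f_2$ follows from the first estimate in \eqref{e:A} when $|b|>2t$, and from the second otherwise. By Lemma \ref{l:kernel} and \eqref{e:conv}, the contribution is at most
\[
Cg(t)^{1/2}t^{3d-\sigma}\rho^{-2\sigma}=C\eps^{2\sigma}g(t)^{1/2}t^{3d-3\sigma}.
\]
For a small fixed $\eps$, this is at most half of the lower bound in \eqref{e:C}. Since $3d-3\sigma=3(d+\alpha)/2$, the claim follows.\qed

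\end{document}
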